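\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fk}{\mathfrak F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\oR}{\overline{\mathcal R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}{\mathrm{sc}}
\newcommand{\df}{\coloneqq}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{co}
\DeclareMathOperator{\Mix}{Mix}
\DeclareMathOperator{\im}{im}

\title[The Clarke subdifferential of eigenvalue functionals]{The Clarke subdifferential of Laplace and Steklov eigenvalue functionals}
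\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Petrides and Tewodrose showed that the Clarke subdifferential of a combination of eigenvalues lies in an explicit convex hull, so that critical metrics solve an Euler--Lagrange equation. We prove that this inclusion is an equality, at every metric and for every combination, for Laplace eigenvalues in dimension at least two and Steklov eigenvalues in dimension at least three. Criticality is therefore equivalent to the Euler--Lagrange equation, with no assumption of spectral gap, monotonicity or transversality. The proof shows that whenever Arnold's transversality fails at first order, it is restored at second order. On surfaces, the equality holds for each single Steklov eigenvalue, but fails for a combination of four of them in the conformal class of the critical M\"obius band.
\end{abstract}

\maketitle
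\tableofcontents

\section{Introduction}

Since the work of Nadirashvili \cite{Nad}, metrics which are critical for an eigenvalue have been known to produce minimal immersions and harmonic maps. Petrides and Tewodrose \cite{PT} placed these correspondences in one framework. They consider functionals
\[
\fk=F(\bar\lambda_1,\ldots,\bar\lambda_N),\qquad F\in\mathcal C^1(\R^N),
\]
of the normalized eigenvalues of a Rayleigh quotient $\oR(x,u)$ which depends on a parameter $x$, such as a metric or a weight. They call $x$ critical when $0$ belongs to the Clarke subdifferential $\partial_C\fk(x)$. With $d_k\df\partial_kF(\bar\lambda_1(x),\ldots,\bar\lambda_N(x))$, they prove that
\begin{equation}\label{eq:incl}
\partial_C\fk(x)\subset C'_N(x)\df\conv\Big\{\sum_{k=1}^Nd_k\,\oR_x(x,u_k)\Big\},
\end{equation}
where $(u_k)$ ranges over the orthonormal families of corresponding eigenfunctions. Their Euler--Lagrange equation expresses that $0\in C'_N(x)$.

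Two questions remain. What is $\partial_C\fk(x)$? And is a solution of the Euler--Lagrange equation critical for the functional one started with? The following partial answers are known.

\begin{itemize}
\item \textit{Eigenvalues next to a gap.} For one Laplace eigenvalue, El Soufi and Ilias \cite{EI} obtained the converse when $\lambda_k>\lambda_{k-1}$ or $\lambda_k<\lambda_{k+1}$. In \cite[\S3.4--3.5]{PT}, equality in \eqref{eq:incl} is obtained when, in each cluster of equal eigenvalues, the $d_k$ are constant or are carried by the ends of the cluster with suitable signs.
\item \textit{Another functional.} The converse in \cite[\S3.6]{PT} starts from a solution and builds some combination for which it is critical.
\item \textit{All operators as parameters.} The subdifferential is known on the space of symmetric matrices \cite{HL,Lew}. Vinokurov \cite{Vin} recently computed it on the space of self-adjoint operators, for an eigenvalue next to a gap, allowing essential spectrum. For a given family of operators, the chain rule then gives an inclusion.
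\item \textit{Transversal families.} The chain rule is exact when the family splits multiple eigenvalues, to first order, as freely as symmetric matrices do. This is the strong Arnold hypothesis \cite{Arn,CdV}. For an eigenvalue of the Laplacian, it was characterized by Besson \cite{Bes}, and it holds outside a set of metrics of infinite codimension by Greilhuber and Kepplinger \cite{GK}. It does fail, for instance on some flat tori \cite{CdV}.
\end{itemize}

No abstract argument can give the converse. For the matrices $\mathrm{Diag}(2,2+x,2+2x)$ and $\fk=\lambda_2=2+x$, the convex hull at $x=0$ is $[0,2]$, and yet $0$ is not critical. Nevertheless, our main result (Theorem \ref{th:main}) states that
\begin{equation}\label{eq:equal}
\partial_C\fk(x)=C'_N(x)\qquad\text{for every $F$ and every $x$}
\end{equation}
for Laplace eigenvalues in dimension $n\ge2$ and for Steklov eigenvalues in dimension $n\ge3$. The parameter may be the metric, the conformal factor, or the weights of Karpukhin and M\'etras \cite{KM}, and $\mathcal C^2$ regularity is enough. The conformal Laplacian in a conformal class is covered too. In all these cases, the Euler--Lagrange equation of \cite{PT} is necessary \emph{and sufficient} for criticality.

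Formula \eqref{eq:equal} comes from a stability property of multiple eigenvalues (Theorem \ref{th:stable}): arbitrarily close to any parameter, there is one with the same multiplicities at which the strong Arnold hypothesis holds, for finitely many clusters at once. The point is that each linear obstruction to transversality carries a second variation with infinitely many positive and infinitely many negative directions. The index theory of quadratic maps \cite{ASa,AS}, which we borrow from control theory, then applies. For other uses of second variations of eigenvalues, see \cite{Nar}. Second order perturbations after a degenerate first order are used for band edges in \cite{TY}, and a perturbation formula is analysed as a pseudodifferential operator in \cite{FHL}.

Steklov eigenvalues on surfaces behave differently. We prove \eqref{eq:equal} for each single eigenvalue, wherever it lies in its cluster (Theorem \ref{th:single}); this argument also applies to GJMS operators with unique continuation. However, \eqref{eq:equal} is false for a linear combination of the first four eigenvalues in the conformal class of the critical M\"obius band (Theorem \ref{th:mobius}). So the restriction $n\geq3$ cannot be dropped. We do not decide \eqref{eq:equal} for general combinations in two settings of \cite{PT}: Steklov eigenvalues among all metrics of a surface, and GJMS operators of order at least four.

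Section \ref{sec:prelim} collects the results we quote. Section \ref{sec:theory} sets up the abstract framework and treats one eigenvalue. Section \ref{sec:form} contains the main analytic statement, which is applied in Section \ref{sec:main}. Lastly, Section \ref{sec:mobius} gives the counterexample.

\section{Preliminaries}\label{sec:prelim}

Laplacians are non-negative, and $\Delta_0=-\sum\partial_i^2$ is the Euclidean one. On a Euclidean space we identify quadratic forms, symmetric bilinear forms and symmetric endomorphisms. We set $\langle A,B\rangle=\tr AB$, and $A^\circ$ denotes the traceless part of $A$.

\subsection{Non-smooth analysis}
Let $\fk$ be locally Lipschitz on an open subset of a Banach space $X$. Set
\[
\fk^\circ(x;h)\df\limsup_{y\to x,\ t\downarrow0}\frac{\fk(y+th)-\fk(y)}t,\qquad
\partial_C\fk(x)\df\{\zeta\in X^*:\zeta\le\fk^\circ(x;\cdot)\}.
\]
This set is convex and weak* compact, with support function $\fk^\circ(x;\cdot)$. It contains every limit of $D\fk(y_j)$, where $y_j\to x$ and $\fk$ is $\mathcal C^1$ near each $y_j$ \cite[Chapter 2]{Cla}. Both sets $\partial_C^\pm\fk(x)$ of \cite{PT} are equal to it.

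\subsection{Quadratic maps}
A zero of a map is \emph{regular} if the differential there is onto. We use the following fact \cite[Lemma 20.8]{AS}: \emph{a quadratic map $q:\R^j\to\R^l$ has a regular zero if, for every $a\neq0$, the form $\langle a,q\rangle$ has positive index at least $l$.} The next lemma is a standard consequence.

\begin{lemma}\label{lem:open}
Let $Z$ be a vector space and $V$ a Euclidean space. Let $\Psi$ be a $V$-valued map, defined and smooth near $0$ in each finite-dimensional subspace of $Z$, with $\Psi(th)=t\,Th+t^2\Psi_2(h)+O(t^3)$. Assume that for each non-zero $a\perp\im T$, the form $\langle a,\Psi_2\rangle$ takes a positive value on every subspace of finite codimension. Then the restriction of $\Psi$ to some finite-dimensional subspace has regular zeros arbitrarily close to $0$.
\end{lemma}

\begin{proof}
Let $q$ be the projection of $\Psi_2|_{\ker T}$ to $V_0\df(\im T)^\perp$. Choosing positive vectors one after the other, each orthogonal to the previous ones, we see that $\langle a,q\rangle$ has infinite positive index for each $a\in V_0\setminus\{0\}$. By compactness of the unit sphere of $V_0$, all these forms have positive index at least $\dim V_0$ on one finite-dimensional $Z_0\subset\ker T$. Hence $q$ has a regular zero $h_0\in Z_0$.

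Let $T$ map $Z_1$ isomorphically onto $\im T$. For $(h,h')\in Z_0\times Z_1$, the map $t^{-2}\Psi(th+t^2h')$ extends smoothly to $t=0$ by $Th'+\Psi_2(h)$. The latter has a regular zero $(h_0,h_0')$, which persists for small $t$ by the implicit function theorem.
\end{proof}

\subsection{Order of vanishing}
The next statement combines strong unique continuation \cite{AKS} with the expansions of Bers \cite{Ber} and their uniform version due to Han \cite{Han}.

\begin{lemma}\label{lem:bers}
Let $U\not\equiv0$ solve a linear homogeneous second order elliptic equation with real $\mathcal C^1$ coefficients on a connected manifold. At each point $\zeta_0$ there is a non-zero homogeneous polynomial $P$ of some degree $d$, annihilated by the principal part frozen at $\zeta_0$, such that in coordinates
\[
U(\zeta)=P(\zeta-\zeta_0)+O(|\zeta-\zeta_0|^{d+1/2}).
\]
We call $d$ the order of $U$ at $\zeta_0$. For fixed $d$, the bound $|U(\zeta)|\le C|\zeta-\zeta_0|^d$ holds locally uniformly among the points $\zeta_0$ of order at least $d$.
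\end{lemma}

\section{Theoretical part}\label{sec:theory}

\subsection{Setting}
Let $\Omega$ be an open subset of a Banach space $X$, and let $H$ be a Hilbert space. Let $G(y,\cdot)$ and $Q(y,\cdot)$ be bounded quadratic forms on $H$, depending analytically on $y\in\Omega$, with bilinear forms $\Gamma$ and $B$. We assume that $Q$ is non-negative, compact and of infinite rank, that $G+\theta Q$ is coercive for some locally constant $\theta$, and that $\dim\ker G(y,\cdot)$ is locally constant. We discard the eigenvalue $0$, and denote by $\lambda_1(y)\le\lambda_2(y)\le\cdots$ the other eigenvalues of $G$ relative to $Q$. Given a positive $\mathcal C^1$ scaling function $\scal$, we set $\bar\lambda_k\df\scal\,\lambda_k$ and $\oR\df\scal\,G/Q$.

Fix $x\in\Omega$. As in \cite{PT}, $E_k$ is the eigenspace of $\lambda_k=\lambda_k(x)$, with scalar product $B(x,\cdot,\cdot)$. The distinct eigenvalues are $\mu_i$, with eigenspaces $F_i$ and index sets $\aleph_i=\{k:\lambda_k=\mu_i\}$. Adding idle variables to $F$, we may assume that $\{1,\ldots,N\}$ is a union of sets $\aleph_i$. Let $\mathbf U_N$ be the set of orthonormal families $(u_1,\ldots,u_N)$ with $u_k\in E_k$. It defines the compact convex set $C'_N(x)$ in \eqref{eq:incl}.

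Let $\Mix(d)$ be the convex hull of the permutations of a vector $d$. By the Mixing lemma \cite[Lemma 2.1]{PT}, $0\in C'_N(x)$ if and only if
\begin{equation}\label{eq:EL}\tag{EL}
\sum_{k=1}^N\tilde d_k\,\oR_x(x,u_k)=0\quad\text{for some }(u_k)\in\mathbf U_N\text{ and }\tilde d\in\prod_i\Mix(d_{\aleph_i}).
\end{equation}
This is the Euler--Lagrange equation of \cite[\S3.6]{PT}.

\subsection{Reduction to matrices}
For $y$ near $x$, let $F_i(y)$ be spanned by the eigenfunctions with indices in $\aleph_i$. The Riesz projections of $(G+\theta Q)^{-1}Q$ provide an analytic family of isometries $J_i(y):F_i\to(F_i(y),Q(y,\cdot))$ with $J_i(x)=\mathrm{id}$. The form
\[
\cM_i(y)(u,v)\df\Gamma(y,J_i(y)u,J_i(y)v)\qquad(u,v\in F_i)
\]
has eigenvalues $\lambda_k(y)$, $k\in\aleph_i$. Let $R_i:H^*\to H$ be the reduced resolvent. This is the bounded symmetric operator with $R_i(\Gamma-\mu_iB)(w,\cdot)=w-\Pi_iw$ and $R_iB(u,\cdot)=0$ for $u\in F_i$, where $\Pi_i$ is the spectral projection on $F_i$. We recall the classical perturbation formulas.

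\begin{lemma}\label{lem:pert}
Let $(\Gamma-\mu_iB)(y_t)=A_0+tA_1+t^2A_2+O(t^3)$ along a smooth curve with $y_0=x$. Then $\cM_i(y_t)=\mu_iI+tA_1|_{F_i}+O(t^2)$. If $A_1|_{F_i}=0$, then for $u\in F_i$ of norm one,
\[
\cM_i(y_t)(u,u)=\mu_i+t^2\big(A_2(u,u)-\langle A_1u,R_iA_1u\rangle\big)+O(t^3).
\]
This holds for any smooth choice of the isometries $J_i$.
\end{lemma}

\begin{proof}
Write $J_i(y_t)u=u+tu'+O(t^2)$ and expand $(\Gamma-\mu_iB)(y_t)(J_iu,J_iu)$, using $A_0u=0$. The coefficient of $t$ is $A_1(u,u)$, and that of $t^2$ is $A_2(u,u)+2A_1(u,u')+A_0(u',u')$. If $A_1|_{F_i}=0$, the eigenvalue equation at order $t$ reads $A_0u'=-A_1u$, which gives the result.
\end{proof}

The first part of the next lemma is \eqref{eq:incl}. We include the short proof in our setting.

\begin{lemma}\label{lem:limit}
We have $\partial_C\fk(x)\subset C_N'(x)$. Conversely, let $y_j\to x$. Assume that each $\lambda_k$ on which $F$ depends is simple at $y_j$, and that the corresponding unit eigenvectors of the $\cM_i(y_j)$ converge to $u_k$. Then $\sum_kd_k\oR_x(x,u_k)\in\partial_C\fk(x)$.
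\end{lemma}

\begin{proof}
The maps $\overline\cM_i\df\scal\,\cM_i$ are $\mathcal C^1$, and $(D\overline\cM_i(x)h)(u,u)=\langle\oR_x(x,u),h\rangle$ for unit $u\in F_i$. The right derivatives at $y$, in the direction $h$, of the ordered eigenvalues of $\overline\cM_i$ are the diagonal entries of $D\overline\cM_i(y)h$ in a suitable orthonormal basis. So the right derivative of $\fk$ is at most $\max_{\zeta\in C_N'(x)}\langle\zeta,h\rangle+o(1)$ as $y\to x$. Integration along segments gives the inclusion. In the second statement, $\fk$ is $\mathcal C^1$ near $y_j$, and $D\fk(y_j)$ converges to the given sum.
\end{proof}

\subsection{A single eigenvalue}
We consider the following assumptions, in which $\Sigma$ is a compact manifold and $\nu$ is a measure with positive continuous density.
\begin{itemize}
\item[(D)] $Q(x,u)=\int_\Sigma u^2d\nu$, and for each $\psi\in\mathcal C^\infty(\Sigma)$ there is $h\in X$ such that $\langle G_x(x,u),h\rangle=0$ and $\langle Q_x(x,u),h\rangle=\int_\Sigma\psi u^2d\nu$ for all $u$.
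\item[(U)] The elements of $E_k$ are continuous on $\Sigma$, and only $0$ vanishes on a non-empty open subset of $\Sigma$.
\end{itemize}
Both hold for Steklov eigenvalues on a connected surface, among all metrics or in a conformal class. There $\Sigma$ is the boundary, and (U) is uniqueness for the Cauchy problem. Assumption (D) also holds for all GJMS operators in a conformal class.

\begin{theorem}\label{th:single}
Under \textup{(D)} and \textup{(U)},
\[
\partial_C\bar\lambda_k(x)=\conv\{\oR_x(x,u):u\in E_k,\ Q(x,u)=1\}.
\]
\end{theorem}

\begin{proof}
Write $E=E_k=F_i$, and let $p$ be the position of $k$ in $\aleph_i$. Let $W$ be the image of $D\cM_i(x)$. Since $\lambda_k\ne0$, it contains the space $W_0$ of the forms $\int\psi uv\,d\nu$, and in particular $I$. By (U), a product of two non-zero elements of $E$ is non-zero.

Suppose that $A=D\cM_i(x)h$ has a simple $p$-th eigenvalue, with unit eigenvector $v$. Then Lemma \ref{lem:limit}, applied along $x+th$, gives $\oR_x(x,v)\in\partial_C\bar\lambda_k(x)$. We call such a vector $v$ \emph{good}. For each $h$, the form $D\overline\cM_i(x)h$ belongs to $W$. By comparing support functions, it suffices to show that for every $S\in W$, the supremum of $S(v,v)$ over good vectors is the top eigenvalue of $S$.

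\textbf{Step 1.} Let $\mathcal V$ be the set of vectors which span the kernel of a non-negative element of $W$. We show that $\mathcal V$ is open, and that it contains unit vectors $v$ with $S(v,v)$ arbitrarily close to the top eigenvalue of $S$.

If $v\neq0$, the map $W_0\ni A'\mapsto A'v\in E$ is onto, because a vector $w$ orthogonal to its image satisfies $vw=0$. Let $A\ge0$ in $W$ have kernel $\R v$. For $v'$ near $v$ we can thus solve $A'v'=-Av'$ with $A'$ small. Then $A+A'$ is non-negative with kernel $\R v'$. So $\mathcal V$ is open.

Next, $W_0$ does not restrict to multiples of $I$ on any plane, since an orthogonal basis of that plane would have zero product. By first order perturbation, every multiple eigenvalue can be split. So $S$ is a limit of forms $S'\in W$ with simple spectrum. A top eigenvector of $S'$ lies in $\mathcal V$, since $I\in W$.

\textbf{Step 2.} We show that a dense set of vectors $v\in E\setminus\{0\}$ satisfy
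\begin{equation}\label{eq:square}
w\in E_\C,\quad w^2\in vE_\C\qquad\Longrightarrow\qquad w\in\C v,
\end{equation}
where $E_\C$ is the complexification of $E$ and products are taken on $\Sigma$.

The triples $(v,w,e)$ with $w^2=ve$ and $w\notin\C v$ form a semialgebraic set. If its projection to the first factor had interior, it would have a smooth local section $v\mapsto(w,e)$ \cite{BCR}. Differentiate it at some $v\neq0$ in any direction $\dot v\in E$. We get $2w\dot w=\dot ve+v\dot e$. On $\{v\ne0\}$, with $f\df w/v$, this reads $f^2\dot v=2f\dot w-\dot e$. Hence multiplication by $f$ preserves the finite-dimensional space $E_\C+fE_\C$. By the Cayley--Hamilton theorem, $f$ takes finitely many values, so it is constant on an open set. By (U), $w\in\C v$, a contradiction.

\textbf{Step 3.} We show that a unit vector $v\in\mathcal V$ satisfying \eqref{eq:square} is good. This will conclude the proof.

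View $W_v\df\{A'\in W:A'v=0\}$ as a space of forms on $v^\perp$. It contains a positive definite form $A$. Choose $A''\in W_v$ with the largest possible number of distinct eigenvalues relative to $A$. Suppose that $A''$ has two $A$-orthonormal eigenvectors $w_1,w_2$ with the same eigenvalue. By maximality, each $A'\in W_v$ is a multiple of $A$ on their span. So $A'(w,w)=0$ for $w=w_1+iw_2$, where $A'$ is extended bilinearly. In particular, $\int\psi w^2d\nu=0$ whenever $\int\psi vu\,d\nu=0$ for all $u\in E$. This means that $w^2\in vE_\C$, contradicting \eqref{eq:square}.

Thus $A''$ has simple spectrum relative to $A$. For a suitable $t$, the form $A''-tA$ is non-degenerate on $v^\perp$ with exactly $p-1$ negative directions. Its $p$-th eigenvalue on $E$ is $0$; it is simple, with eigenvector $v$.
\end{proof}

\section{A quadratic form of infinite index}\label{sec:form}

Let $M$ be a compact connected manifold of dimension $n$, with interior $\mathring M$. Let
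\[
L=\beta^{-1}\big(\delta_g(\alpha\,d\,\cdot)+V\big),\qquad\nu=\beta v_g,
\]
where $g$, $\alpha>0$ and $\beta>0$ are $\mathcal C^2$, and $V$ is $\mathcal C^1$. Consider finitely many real solutions of $Lu_j=\kappa_ju_j$ on $\mathring M$, and real numbers $\eps_j$. For $\ell\ge0$, set
\begin{equation}\label{eq:K}
K_\ell(z,z')\df\sum_j\eps_j\kappa_j^\ell\,u_j(z)u_j(z'),\qquad\rho_\ell(z)\df K_\ell(z,z).
\end{equation}
Let $R_j:L^2\to H^1$ be bounded operators such that $(L-\kappa_j)R_jf=f$ on $\mathring M$ for all $f$ in a subspace of finite codimension. Fix either $e=c=0$, or $e=1$ and $c\ge0$. For $\psi\in\mathcal C_c^\infty(\mathring M)$, set
\[
h_j\df L^e\psi+c\kappa_j\psi,\qquad q(\psi)\df\sum_j\eps_j\int_Mh_ju_j\,R_j(h_ju_j)\,d\nu.
\]

\begin{prop}\label{prop:index}
Assume that $K_0\not\equiv0$, and that each $\rho_\ell$ is either identically zero or positive somewhere. Then $q$ takes a positive value on every subspace of finite codimension of $\mathcal C_c^\infty(\mathring M)$.
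\end{prop}

\begin{proof}
\textbf{Step 1.} We find a point $z_0$, coordinates centred at $z_0$ in which the principal part of $L$ at $z_0$ is $\Delta_0$, and a homogeneous polynomial $p\neq0$ of even degree $d$ such that $\Delta_0^{d/2}p\ge0$ and
\begin{equation}\label{eq:blow}
r^{2\ell-d}K_\ell(rz,rz')=(\Delta_0^\ell p)(z-z')+O(r^{1/2})\qquad(2\ell\le d)
\end{equation}
as $r\to0$, uniformly for $z,z'$ in the ball $B_2\subset\R^n$.

We use the classical device of an extra variable. The function
\[
U(z,z',t)\df\sum_j\eps_ju_j(z)u_j(z')\cosh(t\sqrt{2\kappa_j})=\sum_{\ell\geq0}\frac{2^\ell t^{2\ell}}{(2\ell)!}K_\ell(z,z')
\]
is a non-zero real solution of $(L_z+L_{z'}-\partial_t^2)U=0$. Let $d$ be the least order of $U$ at the points $(z,z,0)$. Let it be attained at $z_0$, with leading polynomial $P$. The uniform bound of Lemma \ref{lem:bers} passes to the limit $P=\lim r^{-d}U(r\,\cdot)$. So $P$ vanishes to order $d$ at every point $(z,z,0)$ with $z\in\R^n$. As $P$ has degree $d$, it is invariant under translation by these points. It is also even in $t$, so that
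\[
P=\sum_\ell\frac{2^\ell t^{2\ell}}{(2\ell)!}\,p_\ell(z-z').
\]
Since $P$ is harmonic, $p_\ell=\Delta_0^\ell p$ with $p\df p_0\ne0$. Since $K_0$ is symmetric, $p$ is even, and so is $d$.

Truncating the series of $U(rz,rz',rt)$ at degree $d$ in $t$ costs $O(r^{d+1})$. All norms on polynomials of degree at most $d$ in $t$ are equivalent, so Lemma \ref{lem:bers} gives \eqref{eq:blow}. In particular, $\Delta_0^{d/2}p=\rho_{d/2}(z_0)$. If $\rho_{d/2}\equiv0$, we are done. Otherwise, $U$ has order at most $d$, hence exactly $d$, at each $(z,z,0)$ with $\rho_{d/2}(z)>0$. We then choose $z_0$ among these points.

\textbf{Step 2.} We study the limiting form. Let $\cG_0$ be the Dirichlet inverse of $\Delta_0$ on $B_2$. For a function $k(z,z')$ and an integral operator $\cG$ with kernel $\cG(z,z')$, let $[k,\cG]$ be the bilinear form with kernel $k\,\cG$. For $\phi\in\mathcal C_c^\infty(B_1)$, put $\phi_0=\Delta_0^e\phi$ and $\phi_1=\phi$, and define
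\[
q_0(\phi)\df\sum_{i,i'\in\{0,1\}}c^{i+i'}\sum_{\ell\ge0}\big[(\Delta_0^{\ell+i+i'}p)(z-z'),\,\cG_0^{\ell+1}\big](\phi_i,\phi_{i'}).
\]
We claim that there is $c_0>0$ such that, for all large $s$,
\begin{equation}\label{eq:model}
q_0(\phi)\ge c_0\,s^{-d-6}\|\phi\|_{H^2}^2\quad\text{on a subspace of dimension at least }c_0s^n.
\end{equation}

Consider $\phi=\Delta_0^{2d+1}\chi$ with $\chi\in\mathcal C_c^\infty(B_1)$. Commuting monomials with $\Delta_0$, we see that for $|\gamma|\le d$ and $2\ell\le d$, the function $z^\gamma\phi_i$ is $\Delta_0^{\ell+1}$ of a function supported in the support of $\chi$. On it, $\cG_0^{\ell+1}$ therefore acts as the Fourier multiplier $|\xi|^{-2\ell-2}$. Consequently, functions $\chi$ with disjoint supports are orthogonal for $q_0$, and
\[
q_0(\phi)=(2\pi)^{-n}\int\sigma(\xi)|\hat\phi(\xi)|^2d\xi,\qquad
\sigma=|\xi|^{4e}\sigma_p+2c|\xi|^{2e}\sigma_{\Delta_0p}+c^2\sigma_{\Delta_0^2p},
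\]
where $\sigma_p\df\sum_\ell(\Delta_0^\ell p)(i\partial_\xi)|\xi|^{-2\ell-2}$.

To compute $\sigma_p$, first take $p=(ik\cdot z)^d/d!$ with $k\in\R^n$. Then $\sigma_p$ is the term of degree $d$ in $k$ of
\[
\sum_\ell\frac{|k|^{2\ell}}{|\xi-k|^{2\ell+2}}=\frac1{|\xi|^2-2k\cdot\xi},
\]
namely $(2k\cdot\xi)^d|\xi|^{-2d-2}$. Such polynomials span all homogeneous polynomials of degree $d$. Hence, in general,
\[
\sigma_p(\xi)=(-4)^{d/2}\,d!\;p(\xi)\,|\xi|^{-2d-2}.
\]
So $\sigma$ is even and homogeneous of degree $4e-d-2$. With $\tilde p\df(-1)^{d/2}p$, its restriction to the unit sphere is
\[
b_0\tilde p+b_1(-\Delta_0)\tilde p+b_2(-\Delta_0)^2\tilde p,\qquad b_0>0,\quad b_1,b_2\ge0.
\]
Write $\tilde p=\sum_l|\xi|^{2l}Y_{d-2l}$ with $Y_j$ harmonic and homogeneous of degree $j$. The operator $-\Delta_0$ maps $|\xi|^{2l}Y_j$ to $2l(2l+2j+n-2)|\xi|^{2l-2}Y_j$. Thus, on the sphere, $\sigma$ is a combination of the $Y_{d-2l}$ with positive coefficients. It is therefore not identically zero. Its mean has the sign of $Y_0$, that is, of $\Delta_0^{d/2}p\ge0$. Hence $\sigma$ is positive somewhere.

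It follows that $q_0(\phi)>0$ for some $\chi$: take a real Schwartz function with Fourier transform supported in $\{\sigma>0\}$, cut it off far away, and rescale. Now shrink this $\phi$ by a factor $s$, and place about $s^n$ disjoint translates in $B_1$. Their span satisfies \eqref{eq:model}, by homogeneity.

\textbf{Step 3.} We compare $q$ with $q_0$. Let $u_j^r\df u_j(r\,\cdot)$. Let $L_r$ be $r^2L$ in the rescaled variable, and let $\nu_r$ be the rescaled measure, normalized to have density $1+O(r)$. For small $r$, the Dirichlet inverse $\cG_r$ of $L_r$ on $B_2$ has a non-negative kernel. The energy estimate gives $\|\cG_r-\cG_0\|_{L^2\to L^2}=O(r)$.

Let $\phi\in\mathcal C_c^\infty(B_1)$, $\psi=\phi(\cdot/r)$ and $f_j\df(L_r^e\phi+cr^2\kappa_j\phi)u_j^r$. Impose on $\phi$ a fixed finite number of linear conditions, so that $\psi$ lies in the given subspace and $(L-\kappa_j)R_j(h_ju_j)=h_ju_j$. Then $q(\psi)$ is a positive multiple of $\sum_j\eps_j\int f_jw_j\,d\nu_r$, where $w_j$ is the rescaling of $R_j(h_ju_j)$ such that
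\[
(L_r-r^2\kappa_j)w_j=f_j\ \text{ on }B_2,\qquad\|w_j\|_{L^2(B_2)}\le Cr^{-2}\|\phi\|_{H^2}.
\]
Write $w_j=w_j'+w_j''$ with $w_j'\df\sum_\ell(r^2\kappa_j)^\ell\cG_r^{\ell+1}f_j$.

The sum $\sum_j\eps_j\int f_jw_j'\,d\nu_r$ is given by the formula which defines $q_0$, with $\Delta_0^\ell p$ replaced by $r^{2\ell}K_\ell(r\,\cdot,r\,\cdot)$, and with $L_r,\cG_r,\nu_r$ in place of $\Delta_0,\cG_0,dz$. By positivity of the kernel, $[k,\cG_r^{\ell+1}]$ has norm at most $\|k\|_\infty\|\cG_r\|^{\ell+1}$ on $L^2$. The terms involving $K_\ell$ with $2\ell>d$ therefore sum to $O(r^{d+2})\|\phi\|_{H^2}^2$. In the other terms we use \eqref{eq:blow}, and then replace $L_r,\cG_r,\nu_r$ by their limits, the polynomial kernels having finite rank. We obtain
\begin{equation}\label{eq:local}
r^{-d}\sum_j\eps_j\int f_jw_j'\,d\nu_r=q_0(\phi)+O(r^{1/2})\|\phi\|_{H^2}^2.
\end{equation}

The remainder $w_j''$ solves $(L_r-r^2\kappa_j)w_j''=0$ on $B_2$. Let $\tau$ be large, and fix a grid of cubes of side $1/\tau$. We require each $w_j''$ to have zero mean on every cube contained in $B_2$. This makes at most $C_1\tau^n$ linear conditions on $\phi$, with $C_1$ independent of $r$ and $\tau$. For a fixed integer $l$ and for $1\le t\le2-1/l$, the Poincar\'e and Caccioppoli inequalities then give
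\[
\|w_j''\|_{L^2(B_t)}\le C\tau^{-1}\|\nabla w_j''\|_{L^2(B_{t+1/(2l)})}\le C_l\,\tau^{-1}\|w_j''\|_{L^2(B_{t+1/l})}.
\]
Iterating $l$ times, we find
\begin{equation}\label{eq:far}
r^{-d}\Big|\sum_j\eps_j\int f_jw_j''\,d\nu_r\Big|\le C_l'\,r^{-d-2}\tau^{-l}\|\phi\|_{H^2}^2.
\end{equation}

\textbf{Step 4.} We conclude. Take $\tau=r^{-1/(4d+24)}$, and fix $l$ so large that $r^{-d-2}\tau^{-l}\le r^{1/2}$. Take $s=A\tau$, where the constant $A$ satisfies $c_0A^n>2C_1$. For small $r$, the subspace in \eqref{eq:model} contains some $\phi\ne0$ satisfying all the conditions of Step 3. For this function, $q_0(\phi)\ge c_0A^{-d-6}r^{1/4}\|\phi\|_{H^2}^2$. This dominates the errors in \eqref{eq:local} and \eqref{eq:far}, so $q(\psi)>0$.
\end{proof}

\section{Laplace and Steklov functionals}\label{sec:main}

Let $M$ be a compact connected manifold of dimension $n\ge2$. Metrics and positive weights range over open subsets of the spaces $\mathcal C^m$, for any fixed $m\ge2$. We consider the following problems.
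\begin{itemize}
\item[(L)] The Laplace eigenvalues, with Neumann or Dirichlet conditions if $\partial M\neq\emptyset$. The parameter ranges over all metrics or over a conformal class.
\item[(W)] The eigenvalues of $\int(\alpha|du|^2+Vu^2)\,dv_g$ relative to $\int\beta u^2dv_g$, with the same boundary conditions and $V\in\mathcal C^1$. The parameter is $\beta$, or $(\alpha,\beta)$ if $V=0$. This includes the conformal Laplacian in the conformal class of a smooth metric.
\item[(S)] For $n\ge3$, the Steklov eigenvalues, that is, those of $\int_M\alpha|du|^2dv_g$ relative to $\int_{\partial M}\beta u^2$ on $H^1(M)$. The parameter is either $(\alpha,\beta)$, or the metric with $\alpha=\beta=1$, among all metrics or in a conformal class.
\end{itemize}

\begin{theorem}\label{th:main}
In each of the problems \textup{(L)}, \textup{(W)} and \textup{(S)}, the following hold for every scaling function, every $F\in\mathcal C^1(\R^N)$ and every parameter $x$.
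\begin{enumerate}
\item $\partial_C\fk(x)=C'_N(x)$.
\item $x$ is critical for $\fk$ if and only if \eqref{eq:EL} holds.
\item $\fk^\circ(x;h)=\sum_kd_k^\uparrow\,s_k^\uparrow$. Here, within each $\aleph_i$, the $d_k^\uparrow$ are the $d_k$ in increasing order, and the $s_k^\uparrow$ are the eigenvalues of $D\overline\cM_i(x)h$ in increasing order.
\end{enumerate}
\end{theorem}

We deduce it from the following result.

\begin{theorem}\label{th:stable}
In each of the problems \textup{(L)}, \textup{(W)} and \textup{(S)}, let $x$ be any parameter. Let $\Psi$ be either the map $(\cM_i^\circ)_i$, where $i$ ranges over finitely many clusters, or the map $\cM_i-\mu_iI$ for one cluster. Then $\Psi$ has regular zeros arbitrarily close to $x$. In particular, $\Psi$ maps every neighbourhood of $x$ onto a neighbourhood of $0$.
\end{theorem}

The strong Arnold hypothesis would say that $x$ is itself a regular zero. Theorem \ref{th:stable} and Brouwer's theorem show that, on a suitable finite-dimensional ball of parameters, every continuous map uniformly close to $\Psi$ still has a zero. This is the kind of stability required by the weak Arnold hypothesis of \cite{CdV}.

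\begin{proof}[Proof of Theorem \ref{th:stable}]
We apply Lemma \ref{lem:open} to a family of parameters indexed by small $\psi\in Z\df\mathcal C_c^\infty(\mathring M)$. Let $a\neq0$ be orthogonal to the image of the differential of $\Psi$ along this family. Diagonalize its components:
\[
a=\sum_k\eps_k\,u_k\otimes u_k,
\]
where the $u_k\in E_k$ are orthonormal. Write $R_k$ for the reduced resolvent at $\lambda_k$, and $q_a\df\langle a,\Psi_2\rangle$. We must show that $q_a$ takes a positive value on every subspace of finite codimension. We may thus restrict $q_a$ to those $\psi$ for which $A_1$ vanishes on each of the eigenspaces $F_i$ involved. There, $q_a$ is given by Lemma \ref{lem:pert}.

\textbf{Step 1.} We treat (W), and (L) for $n=2$. Multiply $\beta$, respectively $g$, by $1+\psi$. The form $G$ does not change, so that $A_1(u,v)=-\mu_i\int\psi uv\,d\nu$ and $A_2=0$, with $L$ and $\nu$ as in Section \ref{sec:form}.

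The components of $a$ are traceless. This holds by definition for the first choice of $\Psi$. For the second, orthogonality gives $\sum\eps_ku_k^2=0$, and we integrate. Now
\[
q_a(\psi)=-\sum_k\eps_k\lambda_k^2\int\psi u_k\,R_k(\psi u_k)\,d\nu.
\]
This is the form of Proposition \ref{prop:index} with $e=0$, $\kappa_k=\lambda_k$ and weights $-\eps_k\lambda_k^2$. We have $K_0\not\equiv0$ since the $u_k$ are independent. Moreover, $\int\rho_\ell\,d\nu=-\sum\eps_k\lambda_k^{\ell+2}=0$ for every $\ell$. So the proposition applies.

\textbf{Step 2.} We compute $q_a$ for (L) with $n\ge3$, and for (S). Set $c=4/(n-2)$ and $\omega=1+\psi$. Multiply $g$ by $\omega^c$ or, if the parameter is $(\alpha,\beta)$, multiply $\alpha$ by $\omega^2$. Let $L=\alpha^{-1}\delta_g(\alpha\,d\,\cdot)$ and $\nu=\alpha v_g$. Then $Lu_k=\kappa_ku_k$, with $\kappa_k=\lambda_k$ for (L) and $\kappa_k=0$ for (S). We define $K_\ell$ and $\rho_\ell$ by \eqref{eq:K}.

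The form $G$ becomes $\int\omega^2|du|^2d\nu$. The form $Q$ becomes $\int\omega^{2+c}u^2d\nu$ for (L), and is unchanged for (S). Under the Liouville substitution $v=\omega u$, the form $G-\lambda_kQ$ becomes its unperturbed value at $v$, minus
\[
\int\Big(\frac{L\psi}{1+\psi}+\kappa_k\big((1+\psi)^c-1\big)\Big)v^2d\nu.
\]
The matrices $\cM_i$ are unaffected if we replace $J_i$ by $\omega J_i$. So Lemma \ref{lem:pert} applies with $A_1(v,v)=-\int h_kv^2d\nu$, where $h_k=L\psi+c\kappa_k\psi$. It gives
\begin{equation}\label{eq:second}
q_a(\psi)=\int\Big(\rho_0\,\psi L\psi-\frac{c(c-1)}2\rho_1\psi^2\Big)d\nu-\sum_k\eps_k\int h_ku_k\,R_k(h_ku_k)\,d\nu.
\end{equation}
The orthogonality condition on $a$ reads
\begin{equation}\label{eq:first}
L\rho_0+c\rho_1=0,\qquad\text{that is,}\qquad\sum_k\eps_k|du_k|^2=\Big(1+\frac c2\Big)\rho_1.
\end{equation}
For the second choice of $\Psi$, integration of the last identity shows that $\tr a=0$. So the components of $a$ are again traceless, and $\int\rho_\ell\,d\nu=0$ for all $\ell\ge1$.

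\textbf{Step 3.} We conclude when $\rho_1\equiv0$, which is always the case for (S). By \eqref{eq:first}, $L\rho_0=0$. If $M$ is closed, then $\rho_0$ is a constant with zero mean. So the first integral in \eqref{eq:second} vanishes, and Proposition \ref{prop:index} applies with $e=1$ and weights $-\eps_k$.

If $\partial M\neq\emptyset$, let $R_0$ be the Dirichlet inverse of $L$. It is symmetric and $R_0L\psi=\psi$, so that
\[
\int\rho_0\,\psi L\psi\,d\nu=\sum_\pm\pm\frac14\int(1\pm\rho_0)L\psi\;R_0\big((1\pm\rho_0)L\psi\big)\,d\nu.
\]
Hence $q_a$ is the form of Proposition \ref{prop:index} for the $u_k$ with weights $-\eps_k$, together with the two solutions $1\pm\rho_0$ of $Lu=0$ with weights $\pm1/4$. The kernels of this enlarged family are
\[
K_0'(z,z')=\tfrac12\big(\rho_0(z)+\rho_0(z')\big)-K_0(z,z'),\qquad K_\ell'=-K_\ell\quad(\ell\ge1).
\]
The first one vanishes on the diagonal, and the others have zero mean there. If $K_0'$ were zero, then $\rho_0(z)+\rho_0$ would lie in the span of the $u_k$ for every $z$. This span contains no non-zero constant. So $\rho_0$ would be constant, hence zero, and $K_0$ would vanish. Thus $K_0'\not\equiv0$, and the proposition applies.

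\textbf{Step 4.} We conclude when $\rho_1\not\equiv0$. We are in case (L). Write
\[
h_ku_k=(L-\kappa_k)(\psi u_k)+f_k,\qquad f_k\df2\langle d\psi,du_k\rangle+c\kappa_k\psi u_k.
\]
On our subspace, $f_k$ is orthogonal to $E_k$, and
\[
\int h_ku_kR_k(h_ku_k)\,d\nu=\int\big(u_k^2|d\psi|^2+\langle d\psi^2,du_k^2\rangle+2c\kappa_k\psi^2u_k^2\big)d\nu+\langle f_k,R_kf_k\rangle.
\]
Also, $\int\rho_0\psi L\psi\,d\nu=\int(\rho_0|d\psi|^2+\frac12\psi^2L\rho_0)\,d\nu$. With \eqref{eq:first}, formula \eqref{eq:second} becomes
\begin{equation}\label{eq:zero}
q_a(\psi)=-\frac{c(c+2)}2\int\rho_1\psi^2d\nu-\sum_k\eps_k\langle f_k,R_kf_k\rangle.
\end{equation}
The right-hand side defines a form $\tilde q$ which is bounded for the $L^2$ norm on functions supported in a fixed interior ball.

Since $\rho_1$ has zero mean, we may choose $z_0$ with $\rho_1(z_0)<0$. Take coordinates centred at $z_0$ in which $g(z_0)$ is Euclidean. Let $\chi\in\mathcal C_c^\infty(\R^n)$ be radial with $\|\Delta_0\chi\|_{L^2}=1$. Set
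\[
\chi_r\df r^{2-n/2}\chi(\cdot/r),\qquad\psi_r\df\Delta_0\chi_r,\qquad w_k\df2\,du_k(z_0)\cdot\nabla\chi_r.
\]
The functions $w_k$ are bounded in $H^1$ and their supports shrink to $z_0$. Freezing the coefficients, we get $f_k-(L-\kappa_k)w_k\to0$ in $H^*$ for $\psi=\psi_r$. Since $\chi$ is radial, it follows that
\[
\langle f_k,R_kf_k\rangle=\int|\nabla w_k|^2dz+o(1)\longrightarrow\frac4n|du_k(z_0)|^2.
\]
By \eqref{eq:first},
\[
\tilde q(\psi_r)\longrightarrow-(c+2)\Big(\frac c2+\frac2n\Big)\rho_1(z_0)>0.
\]
Now $\psi_r\rightharpoonup0$ in $L^2$. Along a sufficiently sparse sequence of radii, the off-diagonal terms of $\tilde q$ therefore have arbitrarily small sum. So $\tilde q$ is positive definite on an infinite-dimensional space, and this space meets every subspace of finite codimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $(u_k)\in\mathbf U_N$. By Theorem \ref{th:stable}, there are $y_j\to x$ and $t_j>0$ such that, for every cluster involved,
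\[
\cM_i(y_j)^\circ=t_j\Big(\sum_{k\in\aleph_i}k\;u_k\otimes u_k\Big)^\circ.
\]
Then $\lambda_1(y_j),\ldots,\lambda_N(y_j)$ are simple, and the eigenvector of $\cM_i(y_j)$ for $\lambda_k(y_j)$ is exactly $u_k$. By Lemma \ref{lem:limit}, $\sum d_k\oR_x(x,u_k)\in\partial_C\fk(x)$. Convexity and \eqref{eq:incl} give (1), and (2) follows.

For (3), we compute the support function of $C'_N(x)$. For a symmetric form $S$, the diagonal $(S(u_k,u_k))$ in an orthonormal basis is a convex combination of permutations of its eigenvalues. So the maximum of $\sum d_kS(u_k,u_k)$ is obtained by pairing the $d_k$ and the eigenvalues in the same order.
\end{proof}

\begin{cor}
Let $(M,g)$ be closed and connected, and let $\bar\lambda_k=\lambda_k\,v_g(M)^{2/n}$ be the normalized Laplace eigenvalues.
\begin{enumerate}
\item The metric $g$ is critical for $\bar\lambda_k$ in its conformal class if and only if there are $\phi_j\in E_k$ with $\sum\phi_j^2=1$. It is critical among all metrics if and only if they can be chosen so that also $\sum d\phi_j\otimes d\phi_j=\frac{\lambda_k}ng$.
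\item For $n=2$, the metric $g$ is critical for $\fk$ in its conformal class if and only if there are $(u_k)$ and $\tilde d$ as in \eqref{eq:EL} with
\[
\sum_k\tilde d_k\lambda_ku_k^2=\frac1{v_g(M)}\sum_kd_k\lambda_k.
\]
It is critical among all metrics if and only if they can be chosen so that also $\sum\tilde d_k\,du_k\otimes du_k$ is pointwise proportional to $g$.
\end{enumerate}
\end{cor}

\begin{proof}
Among all metrics, $\oR_g(g,u)$ is $v_g(M)^{2/n}$ times
\[
-du\otimes du+\frac12\big(|du|^2-\lambda u^2\big)g+\frac{\lambda}{n\,v_g(M)}\,g.
\]
In a conformal class, only the trace of this tensor is tested. For $n=2$, the trace and the traceless part of \eqref{eq:EL} give (2). For (1), let $\rho$ be the convex combination of squares of unit eigenfunctions given by \eqref{eq:EL}. The trace equation is $\frac{n-2}4\Delta_g\rho+\lambda_k\rho=\lambda_k/v_g(M)$, whose only solution is $\rho=1/v_g(M)$. The traceless part gives the second condition.
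\end{proof}

\begin{rem}
The proof of Theorem \ref{th:main} uses only the subfamilies of Steps 1 and 2, and it allows $F$ to depend in a $\mathcal C^1$ way on the parameter. So it also covers the conformal Laplacian among all $\mathcal C^3$ metrics, wherever that operator is invertible. It covers the functionals with mixed boundary conditions of \cite[\S8]{PT} as well, since their additional eigenvalues are simple. Finally, Step 1 without the factors $\lambda_k^2$ treats Schr\"odinger operators with the potential as parameter.
\end{rem}

\section{Steklov functionals on the M\"obius band}\label{sec:mobius}

Consider the flat band $[-T,T]\times\R/2\pi\mathbb Z$ modulo $(t,\theta)\sim(-t,\theta+\pi)$, where $\tanh T=1/\sqrt3$. It is conformal to the critical M\"obius band of Fraser and Schoen \cite{FS}. Its boundary is a circle with coordinate $\theta$. Let $\sigma_k(\beta)$ be the non-zero Steklov eigenvalues for the boundary density $\beta\in\mathcal C^m_{>0}$, with $m\ge6$.

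Put $\eta\df e^{-2T}=2-\sqrt3$. Separation of variables shows that, for $\beta=1$, the functions $\cos j\theta$ and $\sin j\theta$ have eigenvalue
\[
s_j=j\,\frac{1-(-\eta)^j}{1+(-\eta)^j}\,.
\]
Thus $s_1=s_2=\sqrt3<s_j$ for $j\geq3$. The first eigenspace has the orthonormal basis
\[
(v_1,v_2,v_3,v_4)\df\pi^{-1/2}(\cos\theta,\sin\theta,\cos2\theta,\sin2\theta).
\]

\begin{theorem}\label{th:mobius}
Let $(d_1,\ldots,d_4)=(1,4,2,3)$ and $\fk=\sum d_k\bar\sigma_k$. For every scaling function, in particular for the boundary length,
\[
\zeta\df\sum_kd_k\oR_\beta(1,v_k)\in C_4'(1)\setminus\partial_C\fk(1).
\]
For the scaling $\scal(\beta)=\int\beta\sum d_kv_k^2\,d\theta$, the density $\beta=1$ satisfies \eqref{eq:EL} but is not critical.
\end{theorem}

\begin{proof}
Let $\cM$ be the matrix of the first cluster. It is analytic for the $\mathcal C^0$ norm, so
\[
\cM(1+h)=\sqrt3\,I+\cM'(h)+\cM''(h,h)+O(\|h\|_\infty^3),\qquad\cM'(h)(u,v)=-\sqrt3\int huv\,d\theta.
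\]
Let $a\df\mathrm{Diag}(-1,-1,1,1)$ in the basis $(v_k)$. Then $\langle a,\cM'\rangle=0$. The products $v_kv_l$ span the nine-dimensional space of trigonometric polynomials of degree at most $4$. So $\cM'$ maps this space isomorphically onto $a^\perp$, and it kills all higher modes. It maps functions of mean zero to traceless forms.

\textbf{Step 1.} We show that if $h$ has only modes $|k|\ge5$, then
\begin{equation}\label{eq:neg}
\langle a,\cM''(h,h)\rangle\le-c_0\|h\|^2_{H^{-3/2}}
\end{equation}
for some $c_0>0$. Let $r_j\df(s_j-\sqrt3)^{-1}$. By Lemma \ref{lem:pert}, the left-hand side is a negative multiple of
\[
\sum_{k\ge5}b_k|\hat h(k)|^2,\qquad b_k\df r_{k+2}+r_{k-2}-r_{k+1}-r_{k-1}.
\]
For $j\ge3$ we have $|s_j-j|\le2.04\,j\eta^j$ and $s_j-\sqrt3\ge j-1.8$. Hence $|r_j-(j-\sqrt3)^{-1}|\le5\eta^j$. With $t=k-\sqrt3$, this gives
\[
b_k\ge\frac{6t}{(t^2-1)(t^2-4)}-6.5\,\eta^{k-2}\ge t^{-3},
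\]
because $t^3\eta^{k-2}$ decreases for $k\ge5$ and is less than $0.7$ at $k=5$. This proves \eqref{eq:neg}.

\textbf{Step 2.} We show that if $h$ has mean zero and is small in $\mathcal C^6$, then $\cM=\cM(1+h)$ satisfies
\begin{equation}\label{eq:half}
\langle a,\cM\rangle\le C\|h\|_\infty|\cM^\circ|.
\end{equation}
Write $h=h_0+h_1$, where $h_0$ consists of the modes $|k|\le4$. Put $\eps=\|h\|_\infty$, and let $|\cdot|$ be the $H^{-3/2}$ norm on functions. The expansion of $\cM$ and Step 1 give
\[
|h_0|\le C(|\cM^\circ|+\eps^2),\qquad
\langle a,\cM\rangle\le-c_0|h_1|^2+C\eps|h_0|+C\eps^3.
\]
By interpolation,
\[
\eps^3\le C\|h\|_{H^1}^3\le C\|h\|_{H^6}|h|^2\le C\|h\|_{H^6}\big(\eps|\cM^\circ|+\eps^3+|h_1|^2\big).
\]
For small $\|h\|_{H^6}$, the term $\eps^3$ on the right is absorbed. Inserting the resulting bound in the estimate for $\langle a,\cM\rangle$ gives \eqref{eq:half}.

\textbf{Step 3.} We conclude. Call $\beta$ simple if $\sigma_1(\beta),\ldots,\sigma_4(\beta)$ are distinct. Let $\mathcal L$ be the compact set of limits of ordered orthonormal eigenbases at simple densities $\beta\to1$. To study $\mathcal L$, we may rescale $\beta$ to have mean one. Divide \eqref{eq:half} by $|\cM^\circ|$ and pass to the limit. For each $(v_k')\in\mathcal L$, we obtain numbers $t_1\le\dots\le t_4$, not all equal, with $\sum t_k\,a(v_k',v_k')\le0$. For the basis $(\pm v_k)$, this sum would be $t_3+t_4-t_1-t_2>0$. Hence no basis $(\pm v_k)$ lies in $\mathcal L$.

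The form $S\df\sum d_kv_k\otimes v_k$ is orthogonal to $a$, so $S=\cM'(h)$ for some $h$. For $(v_k')\in\mathcal L$, the form $S'\df\sum d_kv_k'\otimes v_k'$ has the same norm as $S$. It differs from $S$, because the $d_k$ are distinct. So $\max_{\mathcal L}\langle S,S'\rangle<|S|^2$.

The discriminant of $\cM$ is analytic. It is not identically zero, since $S$ has simple spectrum. Thus simple densities are dense near $1$, and a short segment through one of them contains only finitely many others which are not simple. Integrating along such segments, we get
\[
\fk^\circ(1;h)\le\limsup_{\beta\to1,\ \beta\text{ simple}}\langle D\fk(\beta),h\rangle
=\langle\zeta,h\rangle+\scal(1)\Big(\max_{\mathcal L}\langle S,S'\rangle-|S|^2\Big)<\langle\zeta,h\rangle.
\]
Therefore $\zeta\notin\partial_C\fk(1)$. For the scaling in the last assertion, $\scal(1)=\sum d_k$, and a direct computation gives $\zeta=0$.
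\end{proof}

\begin{rem}
For the boundary length normalization, $\beta=1$ is still critical: average any element of $\partial_C\fk(1)$ over rotations and use scale invariance. We do not know whether, for this normalization, \eqref{eq:EL} implies criticality for every combination of Steklov eigenvalues on every surface.
\end{rem}

\end{document}
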